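\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\tu}{\widetilde u_h}
\newcommand{\tl}{\widetilde\lambda_h}
\newcommand{\hu}{\widehat u_h}
\newcommand{\hl}{\widehat\lambda_h}
\newcommand{\rF}{\breve F}
\newcommand{\rQ}{\breve Q}

\begin{document}

\title{Mortar finite elements without mesh intersections.\\
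Well-posedness of the non-symmetric quadrature method and an optimal symmetric coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse mortar finite element methods whose interface integrals are evaluated without intersecting the two meshes. Well-posedness has been an open question for the non-symmetric method of Cazabeau, Lacour and Maday, which uses one quadrature rule on each side. We show that this method can be singular for the Laplacian on uniform meshes. We also show that a sufficiently fine rule, independent of the mesh-size, makes it well posed and energy-optimal for piecewise smooth solutions, although one order may still be lost in $L^2$. We then construct a symmetric coupling, also free of intersections, which needs no such condition and retains the energy and $L^2$ rates of exact integration for every polynomial degree.
\end{abstract}

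\section{Introduction}

We determine when the mortar finite element method survives the replacement of its interface integrals by quadrature. These integrals pair functions defined on two unrelated meshes. Their exact evaluation requires the intersection of the meshes, a delicate task in three dimensions \cite{BBWW,FM}.

With exact integration, the theory is well established \cite{BB,BMP,BD,W01}. If quadrature on only one of the two meshes is used, optimality is lost. Cazabeau, Lacour and Maday \cite{CLM} therefore proposed to impose the constraint with a rule on the slave mesh and to test the flux with a rule on the master mesh. Maday, Rapetti and Wohlmuth \cite{MRW} gave numerical evidence that the resulting non-symmetric method is optimal. Brivadis, Buffa, Wohlmuth and Wunderlich \cite{BBWW} confirmed this in most of their tests, met a suboptimal case in lowest order, and noted that ``even the well-posedness of the non-symmetric saddle point problem remains unclear''. We know of no later answer. Other ways of avoiding intersections include the approximate constraint of Falletta \cite{Fa} and the INTERNODES method, a non-symmetric coupling by interpolation analysed by Gervasio and Quarteroni \cite{GQ}.

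Our main results are Theorems \ref{thm:nonsym}, \ref{thm:sym}, \ref{thm:singular} and \ref{thm:loss}. Three of them answer the question above. By Theorem \ref{thm:nonsym}, the non-symmetric method is uniquely solvable once the discrepancy of the rule lies below a threshold independent of the mesh-size $h$. Elements of degree $k$ then converge at the rate $h^k$ in the energy norm for piecewise smooth solutions. Theorem \ref{thm:singular} shows that some such condition is necessary, and Theorem \ref{thm:loss} that the $L^2$ rate can be suboptimal even when it holds. Theorem \ref{thm:sym} removes both defects. It concerns a new coupling that is symmetric, uses a bounded number of polynomial evaluations per element, and has the same error bounds as exact integration.

As in the classical theory of numerical integration \cite[Sec.~4.1]{Ci}, consistency will come from polynomial exactness and the Bramble--Hilbert lemma. The usual Strang argument, however, does not yield stability. The master rule does not integrate the multipliers exactly, and in the natural norms its error may grow like $h^{-1/2}$. We argue instead in a seminorm that measures local deviation from polynomials. We control it by weighted duality, with techniques related to those of Nitsche and Schatz \cite{NS} and of Melenk and Wohlmuth \cite{MW}. The symmetric coupling borrows the swept regions used for remapping between meshes of equal or locally modified connectivity \cite{KS,MS}. A Sperner labelling makes them available for unrelated meshes.

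Section \ref{sec:def} fixes the setting and recalls the exactly integrated method. Sections \ref{sec:nonsym} and \ref{sec:sym} treat the non-symmetric and the symmetric coupling. Section \ref{sec:ex} contains the two counterexamples, and Section \ref{sec:conc} closes with some remarks.

\section{General definitions and mortar variational problems}
\label{sec:def}

\subsection{Notation}
Let $d\in\{2,3\}$ and $n=d-1$, and fix a degree $k\ge1$. We write $\IP_k$ for the polynomials of degree at most $k$, and $\norm{\cdot}{s,O}$ for the norm of $H^s(O)$. The symbol $\lesssim$ hides constants that may depend on the geometry, the coefficient, $k$, the Sobolev exponents and the constants in our assumptions. In Sections \ref{sec:def}--\ref{sec:sym} they depend neither on $h$, nor on the load, nor on the quadrature rule.

\subsection{Functional spaces}
A bounded Lipschitz polytope $\Omega\subset\IR^d$ is partitioned into finitely many Lipschitz polytopes $\Omega_i$. The skeleton $\Gamma$ of the partition consists of finitely many flat \emph{interfaces} $\gamma$, each a Lipschitz polytope and a common face of two subdomains. We also admit the periodic slab $\Omega=\IT^n\times(-1,1)$, with $\IT=\IR/\mathbb Z$ and the single interface $\{x_d=0\}$. In that case polynomials are understood in local coordinates, and $h$ is small compared with the period.

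Each interface has a master side ($+$) and a slave side ($-$). The corresponding traces are $v^\pm$, and $[v]=v^--v^+$. The norms $\norm{\cdot}{s}$ and $\norm{\cdot}{W^{s,\infty}}$ are broken over the subdomains, and $\norm{\cdot}{s,\Gamma}$ is broken over the interfaces. We set
\[
X:=\{v\in L^2(\Omega):\ v|_{\Omega_i}\in H^1(\Omega_i)\ \text{for all }i,\ v=0\text{ on }\partial\Omega\}.
\]

\subsection{Variational formulation}
Let $A$ be a symmetric, uniformly positive definite matrix field with entries in $W^{k,\infty}(\Omega_i)$ for each $i$, and let
\[
a(u,v):=\sum_i\int_{\Omega_i}A\nabla u\cdot\nabla v,\qquad b(v,\mu):=\int_\Gamma[v]\,\mu .
\]

\begin{problem}[Continuous problem]\label{pb:cont}
Given $f\in L^2(\Omega)$, find $u\in H^1_0(\Omega)$ such that $a(u,v)=(f,v)$ for all $v\in H^1_0(\Omega)$.
\end{problem}

Suppose that $\norm{u}{1+s}<\infty$ with $\frac12<s\le k$, and let $\mathbf n$ point out of the slave side. The flux $\lambda:=-A\nabla u\cdot\mathbf n$ then satisfies $\norm{\lambda}{s-1/2,\Gamma}\lesssim\norm{u}{1+s}$ and
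\begin{equation}\label{eq:green}
a(u,v)+b(v,\lambda)=(f,v)\qquad\forall\,v\in X .
\end{equation}

\begin{assumption}[Elliptic regularity]\label{ass:reg}
Let $\delta:=\operatorname{dist}(\cdot,\Gamma)$. There is $\sigma\in(\frac12,1]$ such that $\norm{u}{1+\sigma}\lesssim\norm{\delta^{1-\sigma}f}{0}$ for all $f\in L^2(\Omega)$.
\end{assumption}

For $\sigma=1$ this is piecewise $H^2$ regularity. It holds for the Laplacian on convex domains and, by Fourier series, on the slab with a scalar coefficient that is constant on each half. For the Laplacian on any Lipschitz polytope, the assumption holds with some $\sigma>\frac12$. Indeed, $\norm{u}{1+\sigma}\lesssim\norm{f}{H^{\sigma-1}(\Omega)}$ for such a $\sigma$ \cite{Da,Gr}, and Hardy's inequality \cite[Thm.~1.4.4.4]{Gr} gives $\norm{\delta^{\sigma-1}v}{0}\lesssim\norm{v}{1-\sigma}$.

\subsection{Finite elements and exact integration}
The next two assumptions are in force throughout.

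\begin{assumption}[Meshes]\label{ass:mesh}
Each $\Omega_i$ carries a conforming simplicial mesh that resolves its interfaces. Every element has diameter at most $h\lesssim1$ and contains a ball of radius $\gtrsim h$. No relation is required between the meshes of different subdomains.
\end{assumption}

Let $X_h\subset X$ be the product of the Lagrange spaces of degree $k$, with nodal interpolant $I_h$. The master and slave meshes induce meshes $\cF^+$ and $\cF^-$ of each interface. We denote by $W_h^0$ the slave traces that vanish on every $\partial\gamma$. For $w\in W_h^0$, extension by zero nodal values gives $\cL w\in X_h$ with
\begin{equation}\label{eq:lift}
(\cL w)^-=w,\qquad(\cL w)^+=0,\qquad\norm{\cL w}{1}\lesssim h^{-1/2}\norm{w}{0,\Gamma}.
\end{equation}

\begin{assumption}[Multipliers]\label{ass:mult}
The space $M_h$ consists of piecewise polynomials of degree at most $k$ on $\cF^-$ and contains the indicator $1_\gamma$ of each interface. Moreover,
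\begin{align}
\inf_{\mu\in M_h}\norm{\phi-\mu}{0,\Gamma}&\lesssim h^t\norm{\phi}{t,\Gamma},&&0\le t\le k,\label{eq:Mapprox}\\
\norm{\mu}{0,\Gamma}&\lesssim\sup_{0\ne w\in W_h^0}\frac{\int_\Gamma w\mu}{\norm{w}{0,\Gamma}},&&\mu\in M_h.\label{eq:infsup}
\end{align}
\end{assumption}

These are the usual hypotheses. Standard and dual multiplier spaces satisfying them can be found in \cite{BB,BD,LSW,W01}.

\begin{problem}[Mortar problem with exact integration]\label{pb:exact}
Find $(u_h,\lambda_h)\in X_h\times M_h$ such that, for all $(v,\mu)\in X_h\times M_h$,
\[
a(u_h,v)+b(v,\lambda_h)=(f,v),\qquad b(u_h,\mu)=0 .
\]
\end{problem}

The two lemmas below are classical (\emph{cf.}~\cite{BB,W01}). We prove them in the form that we need.

\begin{lemma}[Stability]\label{lem:stab}
Let $\cE$ be a bilinear form on pairs of master traces and multipliers, with $\cE(\cdot,1_\gamma)=0$ for all $\gamma$. Let $\ell$ and $m$ be linear forms with $|\ell(v)|\le L\norm{v}{1}$ and $|m(\mu)|\le Lh^{1/2}\norm{\mu}{0,\Gamma}$. Then the system
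\begin{equation}\label{eq:sys}
\begin{aligned}
a(w,v)+b(v,\nu)-\cE(v^+,\nu)&=\ell(v)&&\forall\,v\in X_h,\\
b(w,\mu)-\cE(w^+,\mu)&=m(\mu)&&\forall\,\mu\in M_h,
\end{aligned}
\end{equation}
has a unique solution $(w,\nu)\in X_h\times M_h$, and $\norm{w}{1}+h^{1/2}\norm{\nu}{0,\Gamma}\lesssim L$.
\end{lemma}

\begin{proof}
The system is square, so it suffices to prove the bound. By \eqref{eq:infsup}, there is $w_0\in W_h^0$ with $\int_\Gamma w_0\mu=m(\mu)$ on $M_h$ and $\norm{w_0}{0,\Gamma}\lesssim Lh^{1/2}$. The function $v=w-\cL w_0$ satisfies the homogeneous constraint. In particular, $\int_\gamma[v]=0$ for all $\gamma$. On this subspace of $X$ the form $a$ is coercive, by the usual compactness argument. Testing with $v$ gives $\norm{w}{1}\lesssim L$. Testing with $\cL w'$, $w'\in W_h^0$, and using \eqref{eq:lift} and \eqref{eq:infsup} bounds $\nu$.
\end{proof}

\begin{lemma}[Error with exact integration]\label{lem:exact}
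For $\frac12<s\le k$,
\[
\norm{u-u_h}{1}+h^{1/2}\norm{\lambda-\lambda_h}{0,\Gamma}\lesssim h^s\norm{u}{1+s}.
\]
Under Assumption \ref{ass:reg}, also $\norm{u-u_h}{0}\lesssim h^{s+\sigma}\norm{u}{1+s}$.
\end{lemma}

\begin{proof}
Let $\mu_h$ be the $L^2$ projection of $\lambda$ onto $M_h$. By \eqref{eq:green}, the pair $(u_h-I_hu,\lambda_h-\mu_h)$ solves \eqref{eq:sys} with $\cE=0$ and
\begin{equation}\label{eq:data}
\ell(v)=a(u-I_hu,v)+b(v,\lambda-\mu_h),\qquad m(\mu)=b(u-I_hu,\mu).
\end{equation}
By orthogonality and \eqref{eq:Mapprox}, $|b(v,\lambda-\mu_h)|\lesssim h^{1/2}\norm{v}{1}\,h^{s-1/2}\norm{u}{1+s}$. Interpolation estimates bound the other terms, and Lemma \ref{lem:stab} gives the first claim.

Next, let $y$ solve Problem \ref{pb:cont} with load $\varphi$ and flux $\theta$, and let $(y_h,\theta_h)$ be its mortar approximation. Then
\[
(\varphi,u-u_h)=a(y-y_h,u-u_h)-b(y_h,\lambda-\lambda_h)-b(u_h,\theta-\theta_h).
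\]
Since $[u_h]\perp M_h$ and $[u]=0$, \eqref{eq:Mapprox} yields $\norm{[u_h]}{0,\Gamma}\lesssim h^{1/2}\norm{u-u_h}{1}$, and likewise for $y_h$. Each term is therefore $\lesssim h^{s+\sigma}\norm{u}{1+s}\norm{\varphi}{0}$.
\end{proof}

\section{Consistency Error Estimates for the Non-symmetric Coupling}
\label{sec:nonsym}

\subsection{Numerical integration and main result}
Let $\rF$ be the reference $n$-simplex, and let $\rQ(\phi)=\sum_l\breve w_l\,\phi(\breve x_l)$ be a rule on $\rF$ that is exact on $\IP_{2k}$. Mapping it affinely to the elements of $\cF^\pm$ and summing gives rules $Q^\pm$ on $\Gamma$, with errors
\[
\cE^\pm(\phi):=Q^\pm(\phi)-\int_\Gamma\phi .
\]
A node that falls on an element boundary of the other mesh is assigned to any one of the adjacent elements.

\begin{definition}[Discrepancy]
The discrepancy $D$ of $\rQ$ is the least number such that
\[
\Big|\rQ(1_Sr)-\int_{\rF\cap S}r\Big|\le D\norm{r}{L^\infty(\rF)}
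\]
for all $r\in\IP_{2k}$ and all sets $S\subset\IR^n$ that lie between an open $n$-simplex and its closure.
\end{definition}

Suppose that a fixed rule is applied on each of the $N^n$ cells of the regular subdivision of $\rF$. Only the $O(N^{n-1})$ cells that meet $\partial S$ contribute to the error, so this \emph{$N$-fold composite rule} has $D=O(1/N)$.

\begin{problem}[Non-symmetric numerical problem \cite{CLM,MRW}]\label{pb:nonsym}
Find $(\tu,\tl)\in X_h\times M_h$ such that, for all $(v,\mu)\in X_h\times M_h$,
\begin{align*}
a(\tu,v)+Q^-(\tl v^-)-Q^+(\tl v^+)&=(f,v),\\
Q^-(\tu^-\mu)-Q^-(\tu^+\mu)&=0 .
\end{align*}
\end{problem}

The two terms that involve only slave functions are integrated exactly.

\begin{theorem}[Well-posedness and convergence of the non-symmetric method]\label{thm:nonsym}
Under Assumption \ref{ass:reg}, there is $D_0>0$, independent of $h$, such that Problem \ref{pb:nonsym} has a unique solution whenever $D\le D_0$. For $\frac12<s\le k$, this solution satisfies
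\begin{equation}\label{eq:main1}
\norm{u-\tu}{1}+h^{1/2}\norm{\lambda-\tl}{0,\Gamma}\lesssim\big(h^s+Dh^{s-1/2}\big)\norm{u}{1+s}.
\end{equation}
If $u$ is piecewise in $W^{k+1,\infty}$, then
\begin{equation}\label{eq:main2}
\norm{u-\tu}{1}+h^{1/2}\norm{\lambda-\tl}{0,\Gamma}\lesssim h^k\norm{u}{W^{k+1,\infty}}.
\end{equation}
\end{theorem}

Taking $s=\sigma$ in \eqref{eq:main1} gives stability and convergence for every $f\in L^2(\Omega)$.

\subsection{Consistency error estimates and proof of Theorem \ref{thm:nonsym}}
For $F\in\cF^+\cup\cF^-$, let $\omega_F$ be the union of the elements of both meshes of the same interface that touch $F$. For $\phi\in L^2(\Gamma)$, define
\[
\osc(\phi)^2:=\sum_{F\in\cF^+\cup\cF^-}\min_{q\in\IP_k}\norm{\phi-q}{0,\omega_F}^2 .
\]
This is a seminorm. Extend $\phi$ from each $\gamma$ to its hyperplane and apply the Bramble--Hilbert lemma on balls of radius $2h$, which have bounded overlap. Interpolation between Sobolev spaces then gives
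\begin{equation}\label{eq:BH}
\osc(\phi)\lesssim h^t\norm{\phi}{t,\Gamma},\qquad0\le t\le k+1 .
\end{equation}
The whole analysis takes place in the seminorm
\[
\cN(v,\mu):=h^{-1}\osc(v^+)+\osc(\mu).
\]
By \eqref{eq:BH} and the trace theorem,
\[
\cN(u_h,\lambda_h)\lesssim h^{s-1/2}\big(\norm{u}{s+1/2,\Gamma}+\norm{\lambda}{s-1/2,\Gamma}\big)+h^{-1/2}\norm{u-u_h}{1}+\norm{\lambda-\lambda_h}{0,\Gamma}.
\]
Hence Lemma \ref{lem:exact} implies
\begin{equation}\label{eq:Nrough}
\cN(u_h,\lambda_h)\lesssim h^{s-1/2}\norm{u}{1+s},\qquad\tfrac12<s\le k .
\end{equation}

\begin{lemma}[Quadrature errors]\label{lem:quad}
For all $v\in X_h$ and $\mu\in M_h$,
\[
|\cE^+(\mu v^+)|\lesssim D\osc(\mu)\norm{v^+}{0,\Gamma},\qquad
|\cE^-(\mu v^+)|\lesssim D\osc(v^+)\norm{\mu}{0,\Gamma}.
\]
\end{lemma}

\begin{proof}
Fix $F\in\cF^+$, and let $q\in\IP_k$ be the best approximation of $\mu$ on $\omega_F$. The rule on $F$ integrates $qv^+$ exactly, so we may replace $\mu$ by $\mu-q$. On $F$, the product $(\mu-q)v^+$ is a sum of boundedly many terms $1_{F'}(\mu_{F'}-q)v^+$. Here $F'\in\cF^-$ touches $F$, and $\mu_{F'}$ is the polynomial that represents $\mu$ on $F'$. The quadrature error for each term is
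\[
\lesssim Dh^n\norm{\mu_{F'}-q}{L^\infty(F)}\norm{v^+}{L^\infty(F)}\lesssim D\norm{\mu-q}{0,F'}\norm{v^+}{0,F},
\]
by equivalence of norms on $\IP_k$. Summation over $F$ gives the first bound. The second follows by exchanging the two meshes.
\end{proof}

The next lemma is the central estimate. For the data $G$ and $g^\pm$, Lemma \ref{lem:stab} would give a bound larger by a factor $h^{-1/2}$.

\begin{lemma}[Oscillation estimate]\label{lem:key}
Let Assumption \ref{ass:reg} hold, and let $(w,\nu)$ solve \eqref{eq:sys} with $\cE=0$ and
\[
\ell(v)=\sum_i\int_{\Omega_i}G\cdot\nabla v+\int_\Gamma(g^+v^++g^-v^-),\qquad m(\mu)=\int_\Gamma g^0\mu .
\]
Then
\[
\cN(w,\nu)\lesssim\norm{G}{L^\infty(\Omega)}+\norm{g^+}{0,\Gamma}+\norm{g^-}{0,\Gamma}+h^{-1}\norm{g^0}{0,\Gamma}.
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there are $p_1,p_2\in L^2(\Gamma)$ with $|\int_\Gamma p_j\phi|\le\osc(\phi)$ for all $\phi\in L^2(\Gamma)$, and with
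\[
\int_\Gamma p_1w^+=\osc(w^+),\qquad\int_\Gamma p_2\nu=\osc(\nu).
\]
Let $(z,\zeta)\in X_h\times M_h$ solve, for all $(v,\mu)\in X_h\times M_h$,
\begin{equation}\label{eq:dual}
a(z,v)+b(v,\zeta)=h^{-1}\int_\Gamma p_1v^+,\qquad b(z,\mu)=\int_\Gamma p_2\mu .
\end{equation}
By symmetry of $a$, we have $\cN(w,\nu)=\ell(z)+m(\zeta)$. It is thus enough to show that
\begin{equation}\label{eq:goal}
\norm{\nabla z}{L^1(\Omega)}+\norm{z^+}{0,\Gamma}+\norm{z^-}{0,\Gamma}+h\norm{\zeta}{0,\Gamma}\lesssim1,
\end{equation}
where gradients are taken subdomain by subdomain. Put $\rho:=\max(\delta,h)$.

\emph{Step 1: energy bound.} By \eqref{eq:BH} with $t=\frac12$ and $t=0$, Lemma \ref{lem:stab} applies to \eqref{eq:dual} with $L\lesssim h^{-1/2}$. Therefore
\begin{equation}\label{eq:z1}
\norm{z}{1}\lesssim h^{-1/2},\qquad\norm{\zeta}{0,\Gamma}\lesssim h^{-1}.
\end{equation}

\emph{Step 2: weighted $L^2$ bound.} Let $y$ and $(y_h,\theta_h)$ solve Problems \ref{pb:cont} and \ref{pb:exact} with load $\varphi=\rho^{2\sigma-2}z$. Since $b(y_h,\zeta)=0$,
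\[
\norm{\rho^{\sigma-1}z}{0}^2=a(y_h,z)+b(z,\theta_h)=h^{-1}\int_\Gamma p_1y_h^++\int_\Gamma p_2\theta_h\le\cN(y_h,\theta_h).
\]
By \eqref{eq:Nrough} and Assumption \ref{ass:reg}, the right-hand side is $\lesssim h^{\sigma-1/2}\norm{\delta^{1-\sigma}\varphi}{0}\le h^{\sigma-1/2}\norm{\rho^{\sigma-1}z}{0}$. Hence
\begin{equation}\label{eq:z2}
\norm{\rho^{\sigma-1}z}{0}\lesssim h^{\sigma-1/2}.
\end{equation}

\emph{Step 3: weighted gradient bound.} As $\rho=h$ on $\Gamma$, both traces of $I_h(\rho^{2\sigma}z)-h^{2\sigma}z\in X_h$ vanish. Testing \eqref{eq:dual} with this function gives
\[
a\big(z,I_h(\rho^{2\sigma}z)\big)=h^{2\sigma}a(z,z).
\]
On an element $K$, let $\rho_K:=\min_K\rho\ge h$. Then $\rho\le2\rho_K$ and $|\rho^{2\sigma}-\rho_K^{2\sigma}|\lesssim h\rho_K^{2\sigma-1}$ on $K$. We write
\[
I_h(\rho^{2\sigma}z)=\rho_K^{2\sigma}z+I_h\big((\rho^{2\sigma}-\rho_K^{2\sigma})z\big).
\]
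By inverse estimates, the gradient of the last term has $L^2(K)$ norm $\lesssim\rho_K^{2\sigma-1}\norm{z}{0,K}$. Summing over $K$, we obtain
\[
\norm{\rho^\sigma\nabla z}{0}^2\lesssim h^{2\sigma}\norm{z}{1}^2+\norm{\rho^\sigma\nabla z}{0}\norm{\rho^{\sigma-1}z}{0}.
\]
With \eqref{eq:z1} and \eqref{eq:z2}, this gives $\norm{\rho^\sigma\nabla z}{0}\lesssim h^{\sigma-1/2}$.

\emph{Step 4: conclusion.} The set $\{\delta<t\}$ has measure $\lesssim t$, and $2\sigma>1$. Thus $\norm{\rho^{-\sigma}}{0}\lesssim h^{1/2-\sigma}$, and $\norm{\nabla z}{L^1(\Omega)}\lesssim1$ by the Cauchy--Schwarz inequality. On elements touching $\Gamma$ we have $\rho=h$, so the discrete trace inequality and \eqref{eq:z2} yield
\[
\norm{z^\pm}{0,\Gamma}\lesssim h^{-1/2}h^{1-\sigma}\norm{\rho^{\sigma-1}z}{0}\lesssim1 .
\]
Together with \eqref{eq:z1}, this proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:smooth}
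Under Assumption \ref{ass:reg}, $\cN(u_h,\lambda_h)\lesssim h^k\norm{u}{W^{k+1,\infty}}$.
\end{lemma}

\begin{proof}
Normalize $\norm{u}{W^{k+1,\infty}}=1$. Then $\norm{u}{k+1,\Gamma}+\norm{\lambda}{k,\Gamma}\lesssim1$. With $\mu_h$ as in Lemma \ref{lem:exact},
\[
\norm{\nabla(u-I_hu)}{L^\infty(\Omega)}+h^{-1}\norm{(u-I_hu)^\pm}{0,\Gamma}+\norm{\lambda-\mu_h}{0,\Gamma}\lesssim h^k .
\]
Hence $\cN(I_hu,\mu_h)\lesssim h^k$ by \eqref{eq:BH}. The data \eqref{eq:data} have the form required in Lemma \ref{lem:key}, with $G=A\nabla(u-I_hu)$, $g^-=-g^+=\lambda-\mu_h$ and $g^0=[u-I_hu]$. Consequently, $\cN(u_h-I_hu,\lambda_h-\mu_h)\lesssim h^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsym}]
Let $(\tu,\tl)$ be any solution of Problem \ref{pb:nonsym}. The difference $(w,\nu):=(\tu-u_h,\tl-\lambda_h)$ solves \eqref{eq:sys} with $\cE=0$ and
\begin{equation}\label{eq:pert}
\ell(v)=\cE^+(\tl v^+),\qquad m(\mu)=\cE^-(\tu^+\mu).
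\end{equation}
By Lemma \ref{lem:quad} and the Riesz theorem, these forms are represented by functions $g^+$ and $g^0$ with
\[
\norm{g^+}{0,\Gamma}+h^{-1}\norm{g^0}{0,\Gamma}\lesssim D\,\cN(\tu,\tl).
\]
Lemma \ref{lem:key} gives $\cN(w,\nu)\le C_*D\,\cN(\tu,\tl)$, with $C_*$ independent of $h$ and $\rQ$. Set $D_0:=1/(2C_*)$. For $D\le D_0$, the triangle inequality yields
\begin{equation}\label{eq:absorb}
\cN(\tu,\tl)\le2\,\cN(u_h,\lambda_h).
\end{equation}
Applying Lemma \ref{lem:stab} to \eqref{eq:pert}, we now find
\begin{equation}\label{eq:strang}
\norm{w}{1}+h^{1/2}\norm{\nu}{0,\Gamma}\lesssim D\,\cN(u_h,\lambda_h).
\end{equation}
If $f=0$, then $(u_h,\lambda_h)=0$, and so $(\tu,\tl)=0$. The square system is therefore uniquely solvable. Estimates \eqref{eq:main1} and \eqref{eq:main2} follow from \eqref{eq:strang} and Lemma \ref{lem:exact}, combined with \eqref{eq:Nrough} and Lemma \ref{lem:smooth}, respectively.
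\end{proof}

\section{Consistency Error Estimates for a Symmetric Coupling}
\label{sec:sym}

For $\int_\Gamma v^+\mu$, the slave rule is exact when $v^+$ is locally a polynomial, and the master rule is exact when $\mu$ is. We now build a single formula with both properties. The construction is carried out on each interface $\gamma$, identified with a subset of $\IR^n$.

\subsection{Background mesh and labels}

\begin{assumption}[Background mesh]\label{ass:back}
Each interface has a conforming, shape-regular simplicial mesh $\cB$ with elements of diameter $\lesssim h$. Its hat functions $\Lambda_p$, indexed by the vertices $p$, satisfy $h\norm{\nabla\Lambda_p}{L^\infty(\gamma)}\le\frac1{2d}$.
\end{assumption}

For small $h$, a suitable uniform refinement of any fixed triangulation of $\gamma$ will do.

\begin{definition}[Labels]
To each vertex $x$ of $\cF^\pm$ we assign a vertex $x^*$ of $\cB$ with $\Lambda_{x^*}(x)>\frac1{2d}$.
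\end{definition}

Labels exist because some hat function is at least $\frac1d$ at $x$. The margin between $\frac1d$ and $\frac1{2d}$ means that approximate point location is sufficient.

\subsection{Numerical integration and main result}
For any points $y_0,\dots,y_n\in\IR^n$ and smooth $r$, define the oriented integral
\[
\langle y_0,\dots,y_n\rangle(r):=\det(y_1-y_0,\dots,y_n-y_0)\int_{\rF}r\Big(y_0+\sum_{j=1}^n\xi_j(y_j-y_0)\Big)\,d\xi .
\]
For $r\in\IP_{2k}$, it is computed exactly by any rule $\rQ$ that is exact on $\IP_{2k}$.

Let $\cF$ be either $\cF^+$ or $\cF^-$. Number its vertices, and list the vertices of each simplex in increasing order. For $F=[x_0,\dots,x_n]$, let $\epsilon_F=\pm1$ be the sign of the above determinant, and put $\langle F^*\rangle:=\langle x_0^*,\dots,x_n^*\rangle$. If $e$ is the facet of $F$ opposite $x_j$, put $\epsilon_{F,e}:=(-1)^j\epsilon_F$. The integral over the region swept by a facet $e=[x_0,\dots,x_{n-1}]$ is
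\[
S_e:=\sum_{j=0}^{n-1}(-1)^j\langle x_0,\dots,x_j,x_j^*,\dots,x_{n-1}^*\rangle .
\]
Finally, for each facet $e$ we fix an element $B(e)\in\cB$ that touches it.

\begin{definition}[Transfer operators]
For $F\in\cF$ and $B\in\cB$, let $\chi_{F,B}=1$ if the labels of $F$ are exactly the vertices of $B$, and $\chi_{F,B}=0$ otherwise. Set
\[
Q_{F,B}:=\chi_{F,B}\,\epsilon_F\langle F^*\rangle-\sum_{e\subset F,\ B(e)=B}\epsilon_{F,e}\,S_e .
\]
Let $v$ be represented on each $F\in\cF^\pm$ by a polynomial $v_F\in\IP_k$. We define the piecewise polynomial $T^\pm v$ of degree $k$ on $\cB$ by
\[
\int_B(T^\pm v)\,q=\sum_{F\in\cF^\pm}Q_{F,B}(v_Fq)\qquad\forall\,q\in\IP_k,\ B\in\cB .
\]
\end{definition}

Each mesh is processed on its own, at a bounded cost per element. No simplex is ever intersected with another.

\begin{problem}[Symmetric numerical problem]\label{pb:sym}
With $b_h(v,\mu):=\int_\Gamma v^-\mu-\int_\Gamma(T^+v^+)(T^-\mu)$, find $(\hu,\hl)\in X_h\times M_h$ such that, for all $(v,\mu)\in X_h\times M_h$,
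\[
a(\hu,v)+b_h(v,\hl)=(f,v),\qquad b_h(\hu,\mu)=0 .
\]
\end{problem}

\begin{theorem}[Optimality of the symmetric method]\label{thm:sym}
Under Assumption \ref{ass:back}, Problem \ref{pb:sym} has a unique solution, and $a$ is uniformly coercive on the kernel of its constraint. For $\frac12<s\le k$,
\[
\norm{u-\hu}{1}+h^{1/2}\norm{\lambda-\hl}{0,\Gamma}\lesssim h^s\norm{u}{1+s}.
\]
If Assumption \ref{ass:reg} also holds, then $\norm{u-\hu}{0}\lesssim h^{s+\sigma}\norm{u}{1+s}$.
\end{theorem}

\subsection{Consistency error estimates and proof of Theorem \ref{thm:sym}}
We first show that the functionals $Q_{F,B}$ have the same row and column sums as the integrals over $F\cap B$.

\begin{lemma}[Exactness]\label{lem:marg}
The functional $Q_{F,B}$ vanishes unless $F$ touches $B$, and $|Q_{F,B}(pq)|\lesssim\norm{p}{0,F}\norm{q}{0,B}$ for $p,q\in\IP_k$. Moreover, for all smooth $r$,
\begin{equation}\label{eq:marg}
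\sum_{B\in\cB}Q_{F,B}(r)=\int_Fr,\qquad\sum_{F\in\cF}Q_{F,B}(r)=\int_Br .
\end{equation}
\end{lemma}

\begin{proof}
If $x$ is a vertex of $F$, Assumption \ref{ass:back} gives $\Lambda_{x^*}>0$ on the closure of $F$. All labels of $F$ are thus vertices of every background element that touches $F$. Either two labels coincide, and $\langle F^*\rangle=0$, or they are the vertices of one such element. This proves locality. All points entering $Q_{F,B}$ lie within a distance $\lesssim h$ of $F$ and $B$, both of which have size comparable to $h$. The bound follows by equivalence of norms on $\IP_k$.

The $n$-form $r\,dx$ is closed in $\IR^n$. By Stokes' theorem, its integral over the boundary of any affine $(n+1)$-chain is zero. We apply this to the prism chain
\[
P(F)=\sum_{j=0}^n(-1)^j[x_0,\dots,x_j,x_j^*,\dots,x_n^*],
\]
whose boundary is $[x_0^*,\dots,x_n^*]-[x_0,\dots,x_n]-P(\partial F)$ \cite[proof of Thm.~2.10]{Ha}. After multiplication by $\epsilon_F$, the result is
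\begin{equation}\label{eq:prism}
\int_Fr=\epsilon_F\langle F^*\rangle(r)-\sum_{e\subset F}\epsilon_{F,e}\,S_e(r).
\end{equation}
This is the first identity in \eqref{eq:marg}.

For the second, note that an interior facet $e$ has opposite signs $\epsilon_{F,e}$ in its two elements. A facet $e\subset\partial\gamma$ lies in a single side of $\gamma$ (an endpoint if $n=1$). Since $\Lambda_{x^*}(x)>0$, the labels of its vertices lie in the same side, and so $S_e=0$. All swept terms therefore drop out of the sum over $F$, leaving $\sum_FQ_{F,B}(r)=n_B\int_Br$ for some integer $n_B$. Summing over $B$ and using the first identity, we get
\[
\sum_Bn_B\int_Br=\int_\gamma r
\]
for all smooth $r$. Hence $n_B=1$, which is the oriented form of Sperner's lemma.
\end{proof}

Let $\Pi^\pm$ be the $L^2$ projection onto the discontinuous piecewise polynomials of degree $k$ on $\cF^\pm$, and set $R^\pm:=T^\pm\Pi^\pm$. For $\phi,\psi\in L^2(\Gamma)$, define
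\[
\cE(\phi,\psi):=\int_\Gamma(R^+\phi)(R^-\psi)-\int_\Gamma\phi\psi .
\]
Then $b_h(v,\mu)=b(v,\mu)-\cE(v^+,\mu)$ on $X_h\times M_h$.

\begin{lemma}[Consistency error]\label{lem:cons}
We have $\cE(\cdot,1_\gamma)=0$ for all $\gamma$. If $t_1,t_2\ge0$ and $t_1+t_2\le k+1$, then
\[
|\cE(\phi,\psi)|\lesssim h^{t_1+t_2}\norm{\phi}{t_1,\Gamma}\norm{\psi}{t_2,\Gamma}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:marg}, the operators $R^\pm$ are bounded in $L^2(\gamma)$ and local, with range of interaction $\lesssim h$. By the second identity in \eqref{eq:marg}, $R^\pm\phi=q$ on $B$ whenever $\phi=q\in\IP_k$ on all elements of $\cF^\pm$ that touch $B$. The adjoint $(R^\pm)'\psi$ is the piecewise polynomial on $\cF^\pm$ given by
\[
\int_Fp\,(R^\pm)'\psi=\sum_BQ_{F,B}(p\,\psi_B)\qquad\forall\,p\in\IP_k,
\]
where $\psi_B$ is the $L^2(B)$ projection of $\psi$ onto $\IP_k$. By the first identity in \eqref{eq:marg}, it also reproduces polynomials locally.

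Consequently, $U:=(R^-)'R^+$ and $U'$ are local and bounded, and both reproduce $\IP_k$ locally. The argument for \eqref{eq:BH}, now on balls of radius $\lesssim h$, gives
\[
\norm{(U-I)\phi}{0,\gamma}+\norm{(U'-I)\phi}{0,\gamma}\lesssim h^t\norm{\phi}{t,\gamma},\qquad0\le t\le k+1 .
\]
Take $t=t_1+t_2$. The operator $U-I$ has norm $\lesssim h^t$ both from $H^t(\gamma)$ to $L^2(\gamma)$ and from $L^2(\gamma)$ to $H^t(\gamma)'$. By interpolation, it has norm $\lesssim h^t$ from $H^{t_1}(\gamma)$ to $H^{t_2}(\gamma)'$. Since $\cE(\phi,\psi)=\int_\Gamma\psi\,(U-I)\phi$ and $U'1_\gamma=1_\gamma$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Lemma \ref{lem:stab} and its proof apply with this $\cE$, and give unique solvability and coercivity. Normalize $\norm{u}{1+s}=1$. The pair $(w,\nu):=(\hu-u_h,\hl-\lambda_h)$ solves \eqref{eq:sys} with $\ell(v)=\cE(v^+,\lambda_h)$ and $m(\mu)=\cE(u_h^+,\mu)$. By Lemmas \ref{lem:cons} and \ref{lem:exact},
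\begin{align*}
|\ell(v)|&\lesssim\big(h^s\norm{\lambda}{s-1/2,\Gamma}+h^{1/2}\norm{\lambda_h-\lambda}{0,\Gamma}\big)\norm{v^+}{1/2,\Gamma}\lesssim h^s\norm{v}{1},\\
|m(\mu)|&\lesssim\big(h^{s+1/2}\norm{u}{s+1/2,\Gamma}+h^{1/2}\norm{u_h-u}{1}\big)\norm{\mu}{0,\Gamma}\lesssim h^{s+1/2}\norm{\mu}{0,\Gamma}.
\end{align*}
Lemmas \ref{lem:stab} and \ref{lem:exact} now give the energy estimate.

For the $L^2$ estimate, take $\norm{\varphi}{0}=1$, and let $y,\theta,y_h,\theta_h$ be as in the proof of Lemma \ref{lem:exact}. Since $b(y_h,\cdot)=b(u_h,\cdot)=0$ on $M_h$,
\[
(\varphi,w)=a(y_h,w)+b(w,\theta_h)=\cE(y_h^+,\hl)+\cE(\hu^+,\theta_h).
\]
We split the last term as
\[
\cE(u,\theta)+\cE(\hu^+-u,\theta)+\cE(u,\theta_h-\theta)+\cE(\hu^+-u,\theta_h-\theta),
\]
and apply Lemma \ref{lem:cons} with $(t_1,t_2)$ equal to
\[
(s+\tfrac12,\sigma-\tfrac12),\quad(\tfrac12,\sigma-\tfrac12),\quad(s+\tfrac12,0),\quad(\tfrac12,0),
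\]
respectively. This is allowed because $s+\sigma\le k+1$. As $\norm{\hu^+-u}{1/2,\Gamma}\lesssim h^s$ and $\norm{\theta_h-\theta}{0,\Gamma}\lesssim h^{\sigma-1/2}$, each of the four terms is $\lesssim h^{s+\sigma}$. The term $\cE(y_h^+,\hl)$ is treated in the same way, with $s$ and $\sigma$ exchanged. Hence $\norm{w}{0}\lesssim h^{s+\sigma}$, and Lemma \ref{lem:exact} completes the proof.
\end{proof}

\section{Examples}
\label{sec:ex}

Both examples are posed on the slab with $k=1$. The master side is $\Omega_+=\{x_d>0\}$ and the slave side is $\Omega_-=\{x_d<0\}$. Assumptions \ref{ass:reg}, \ref{ass:mesh} and \ref{ass:mult} hold in both, with $\sigma=1$.

\subsection{A singular system on uniform meshes}
Let $d=3$, with $A=1$ on $\Omega_+$ and $A=\kappa$ on $\Omega_-$. We cover $\Omega_+$ by cubes of side $1/J$, with $J\ge4$ even, and measure coordinates in units of $1/J$. The master mesh is the Kuhn triangulation of these cubes. Its trace on $\Gamma$ has diagonals in the direction $(1,1)$. The slave mesh is its image under the isometry
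\[
\mathcal R(x)=(x_1+\alpha,\ \beta-x_2,\ -x_3).
\]
We take for $M_h$ the standard choice, the slave trace space. The \emph{edge-midpoint rule} gives equal weights to the three edge midpoints of a triangle, and is exact on $\IP_2$.

\begin{theorem}[Failure of well-posedness]\label{thm:singular}
Let $N$ be odd, let $\rQ$ be the $N$-fold composite edge-midpoint rule, and let $\kappa\ge N^8$. There are shifts $\alpha,\beta$ for which Problem \ref{pb:nonsym} is singular for every even $J\ge4$. In particular, it is singular for the Laplacian with the edge-midpoint rule and $\alpha=\beta=\frac12$.
\end{theorem}

\begin{proof}
Let $Z$ be the $2$-periodic function with $Z(t)=1-2|t|$ on $[-1,1]$. It satisfies $Z(t+1)=-Z(t)$, and $Z^2$ has mean $\frac13$. The functions
\[
\phi^+:=Z(x_1-x_2),\qquad\phi^-:=\phi^+\circ\mathcal R^{-1}=Z(x_1+x_2-\alpha-\beta)
\]
are a master trace and a slave trace, respectively. Let $U^+$ be the discrete harmonic extension of $\phi^+$ to $\Omega_+$ that vanishes on $\partial\Omega$, and let $U^-:=U^+\circ\mathcal R^{-1}$.

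The unit translations in $x_1$ and $x_2$ preserve both meshes and both rules, and they change the sign of $\phi^\pm$. A linear form on a trace space that changes sign under both translations is determined by its value on one hat function. It is therefore a multiple of $\int_\Gamma\phi^\pm(\cdot)$. This gives numbers $\eta$, $c_+$ and $c_-$ such that, for all $v\in X_h$,
\[
\int_{\Omega_\pm}\nabla U^\pm\cdot\nabla v=\eta\int_\Gamma\phi^\pm v^\pm,\qquad
Q^\pm(\phi^\mp v^\pm)=c_\pm\int_\Gamma\phi^\pm v^\pm .
\]
The same $\eta$ appears on both sides because $\mathcal R$ is an isometry. Now take
\[
\tu=U^+\ \text{in }\Omega_+,\qquad\tu=c_-U^-\ \text{in }\Omega_-,\qquad\tl=-\kappa\eta c_-\phi^- .
\]
The constraint in Problem \ref{pb:nonsym} holds, and the slave contributions to the first equation cancel. What remains of its left-hand side is $\eta(1+\kappa c_+c_-)\int_\Gamma\phi^+v^+$. The system is thus singular if $\kappa c_+c_-=-1$.

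To compute $c_\pm$, we test with $v^\pm=\phi^\pm$ and use $Q^-(g)=Q^+(g\circ\mathcal R)$. This gives $c_+=c(\alpha+\beta)$ and $c_-=c(\beta-\alpha)$, where
\[
c(t):=\frac3{|\Gamma|}\,Q^+\big(Z(x_1-x_2)\,Z(x_1+x_2-t)\big).
\]
The integrand has period one in each variable. The nodes of $Q^+$ in a unit cell are $(\xi+(i,j))/N$, with $\xi\in\{(\frac12,0),(0,\frac12),(\frac12,\frac12)\}$ and $i,j$ taken modulo $N$. Each has weight $1/(3N^2)$. Since $N$ is odd, we may replace $(i,j)$ by $(2i,2j)$, and $(i-j,i+j)$ runs through all pairs of residues. The Fourier series $Z(t)=8\pi^{-2}\sum_{l=1,3,\dots}l^{-2}\cos(\pi lt)$ gives
\[
\frac1N\sum_{j=0}^{N-1}Z\Big(t+\frac{2j}N\Big)=N^{-2}Z(Nt).
\]
Applying this to both factors, and using $Z(\pm\frac12)=0$, we obtain
\[
c(t)=N^{-4}\sum_\xi Z(\xi_1-\xi_2)\,Z(\xi_1+\xi_2-Nt)=-N^{-4}Z(Nt).
\]
As $\kappa\ge N^8$, there is $t$ with $Z(Nt)=N^4\kappa^{-1/2}$. For $\alpha=\frac12$ and $\beta=t+\frac12$, we have $c_+c_-=c(t+1)c(t)=-1/\kappa$. If $N=\kappa=1$, we take $t=0$.
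\end{proof}

In particular, the threshold $D_0$ in Theorem \ref{thm:nonsym} cannot be chosen independently of the coefficient.

\begin{remark}
The INTERNODES conditions are $u^-=I^-u^+$ and $r^++I^+r^-=0$. Here $I^\pm$ is Lagrange interpolation on $\cF^\pm$, and $r^\pm$ are the discrete outward fluxes, represented in the trace spaces. For $\kappa=1$ and $\alpha=\beta=\frac12$, comparison of nodal values gives $I^-\phi^+=\phi^-$ and $I^+\phi^-=-\phi^+$. The pair $(U^+,U^-)$ has fluxes $\eta\phi^\pm$, so that method is singular on these meshes too. The periodic slab is not the setting of the analysis in \cite{GQ}.
\end{remark}

\subsection{Loss of one order in $L^2$}
Let $d=2$ and $A=1$. The master mesh consists of squares of side $\bar h=1/J$, all cut along the same diagonal, with $J$ a multiple of four. The slave mesh is its mirror image in $\Gamma$, shifted by $\tau\bar h$. Let $M_h$ be spanned by the dual basis $\{\psi_j\}$ of \cite{W00}. On a slave element with local coordinate $\xi\in(0,1)$, the basis functions of the left and right nodes are $2-3\xi$ and $3\xi-1$.

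\begin{theorem}[Suboptimal $L^2$ rate]\label{thm:loss}
Fix any rule with $D\le D_0$, and let $u=\cos(2\pi x_1)\sin(\pi x_2)$. For all but finitely many $\tau\in(0,1)$, there is $c>0$ such that $\norm{u-\tu}{0}\ge ch$ for all small $h$.
\end{theorem}

\begin{proof}
Let $\{\cdot\}$ denote the fractional part, and put $\chi(\tau):=\sum_l\breve w_l\,(2\{\breve x_l-\tau\}-1)$. This function has slope $-2$ between nodes. After excluding finitely many values, we may assume that $\tau$ is not a node and that $\chi(\tau)\ne0$.

We extend all forms bilinearly to complex functions and work with $u=e^{2\pi ix_1}\sin(\pi x_2)$. Its real and imaginary parts have equal errors, since translation by $\frac14$ preserves the meshes. Its flux is $\lambda=-\pi e^{2\pi ix_1}$. Let $y=e^{-2\pi ix_1}\cos(\pi x_2/2)$ and $\varphi=-\Delta y$, and let $(y_h,\theta_h)$ solve Problem \ref{pb:exact} with load $\varphi$. By \eqref{eq:pert},
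\begin{equation}\label{eq:L2rep}
\int_\Omega\varphi\,(\tu-u_h)=\cE^+(\tl y_h^+)+\cE^-(\tu^+\theta_h).
\end{equation}
By Lemma \ref{lem:quad}, \eqref{eq:absorb} and Lemma \ref{lem:smooth}, the last term is $\lesssim h\,\cN(\tu,\tl)\norm{\theta_h}{0,\Gamma}\lesssim h^2$.

Uniqueness and invariance under translation by $\bar h$ imply that $\tl=\beta_h\Psi$ and $y_h^+=\alpha_h\Phi$ for some scalars $\alpha_h,\beta_h$. Here
\[
\Psi=\sum_je^{2\pi i(j+\tau)\bar h}\,\psi_j,
\]
and $\Phi$ is the master interpolant of $e^{-2\pi ix_1}$. Theorem \ref{thm:nonsym} and Lemma \ref{lem:exact} give $\beta_h\to-\pi$ and $\alpha_h\to1$. At $x_1=(j+\xi)\bar h$ with $\xi\in[0,1]$, Taylor expansion yields
\begin{align*}
\Psi&=e^{2\pi ij\bar h}\big(1+2\pi i\bar h\,(\xi+2\{\xi-\tau\}-1)+O(h^2)\big),\\
\Phi&=e^{-2\pi ij\bar h}\big(1-2\pi i\bar h\,\xi+O(h^2)\big).
\end{align*}
The function $2\{\xi-\tau\}-1$ has mean zero on $(0,1)$, so
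\[
\cE^+(\Psi\Phi)=2\pi i\bar h\,\chi(\tau)+O(h^2).
\]
By \eqref{eq:L2rep}, $\norm{\tu-u_h}{0}$ is bounded below by a positive multiple of $h$. The claim follows because $\norm{u-u_h}{0}\lesssim h^2$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conc}

Theorems \ref{thm:nonsym} and \ref{thm:singular} answer the well-posedness question raised in \cite{BBWW} for the method of \cite{CLM,MRW}. Polynomial exactness of degree $2k$ is not enough, whereas a sufficiently small discrepancy is, and the number of quadrature points need not grow under refinement. For piecewise smooth solutions, the optimal energy rate observed in \cite{MRW} is thereby proved. The optimal $L^2$ rate fails in general by Theorem \ref{thm:loss}, in line with the lowest-order experiment in \cite{BBWW}. Theorem \ref{thm:sym} shows that neither defect is a necessary consequence of avoiding mesh intersections.

Our analysis assumes flat interfaces and quasi-uniform meshes of comparable size, and both counterexamples use periodic geometry. We have not computed $D_0$, and we do not claim that the half order lost in \eqref{eq:main1} for less regular solutions is sharp. The operators $T^\pm$ evaluate polynomials at a distance of order $h$ from their elements. The effect of this on the constants for large $k$ remains to be studied numerically.

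\end{document}
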